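\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hull}{\operatorname{hull}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Local Unitary Equivalence of Arbitrary Multi-qudits\\ from CP and Tree Decompositions in Polynomial Time}
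\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A CANDECOMP/PARAFAC (CP) decomposition, a matrix product representation or a tree tensor network can specify a state of $n$ qudits by a number of parameters linear in $n$. We show that, for each fixed local dimension, local unitary equivalence can be decided at a cost polynomial in the size of such a description. The states may be mixed and arbitrarily degenerate. The decompositions need not be minimal, unique, injective or translation invariant. The test is deterministic when arithmetic operations and roots of polynomials of bounded degree are counted at unit cost. For rational data it gives a randomized polynomial-time algorithm on a Turing machine.
\end{abstract}

\section{Introduction}

Two multipartite states are local unitary (LU) equivalent when they differ by a change of orthonormal basis in each party, and deciding this relation is a basic step in the classification of entanglement. Makhlin gave a complete set of invariants for two qubits \cite{Mak}, and Kraus gave a procedure for pure multi-qubit states \cite{Kraus}. Mixed multi-qubit states were treated in \cite{Li,Jing}, and a finite complete set of invariants for general density operators is described in \cite{TM}. Recent work covers generic qubit-qudit states \cite{XZ} and random tensors of order three \cite{CEMQ}. All these methods start from the full list of coefficients, whose length is exponential in the number of parties.

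Tensor decompositions avoid that list. Chang and Jing \cite{CJ} brought the CP decomposition \cite{KB} into the LU problem. They proposed a necessary and sufficient criterion for generic $3$-qubit states in terms of factor matrices, and obtained necessary conditions for $n$ qudits. Their criterion asks whether suitable factor matrices exist, and gives no way of finding them when the decomposition is not unique. Sauerwein, Molnar, Cirac and Kraus \cite{SMCK} characterized local equivalence of normal, translation invariant, pure matrix product states by cycles of symmetries of the generating tensor; see also \cite{HSMCK}. For graph states, the quasi-polynomial algorithm of Claudet and Perdrix \cite{CP} was recently improved to polynomial time by Zhang \cite{Zhang}, and stabilizer codes are studied in \cite{CSS}. These last algorithms rely on the stabilizer formalism. We know of no earlier test for arbitrary states of small CP rank or small bond dimension whose cost is polynomial in the number of parties, even for qubits.

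Our aim is to give such a test. We work with tree decompositions, which include the CP and matrix product formats. For $n$ qudits of fixed dimension and bond dimension $\chi$, we decide LU equivalence with $(n\chi)^{O(1)}$ operations (Theorem \ref{main}). For rational data the problem lies in the class BPP (Theorem \ref{bpp}). There is no genericity assumption. The method keeps algebraic constraints on pairs of parties and tightens them until the unknown transformation ranges over a finite extension of a torus. That finite extension may have exponentially many components, and they are handled by computing with permutation groups.

Several ingredients have a history. The reduction of local unitaries to phases by means of marginals goes back to Kraus \cite{Kraus}. Section 3 adapts the recursions of Luks for permutation and matrix groups \cite{Luks,Luks2}, and treats tori by binomial equations as in \cite{BDMWW}. Lemma \ref{hull} is a form of Hrushovski's approximation of algebraic groups by groups of bounded degree \cite{Hru,AMP}. Lemma \ref{cons} uses local consistency, familiar from constraint satisfaction \cite{FV}. Reduction of algebraic numbers modulo a random prime is used as in \cite{Koi,BNSW}.

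The paper is arranged as follows. Sect.~2 introduces the decompositions and the groups acting on them. Sect.~3 solves the problem when each local group is a finite extension of a torus. Sect.~4 reduces the general problem to that case and gives two examples. Sect.~5 treats bit complexity and two variants that are hard. Sect.~6 concludes.

Conventions: the local dimension $d\ge2$ is fixed. The word ``bounded'' and the symbol $O(\cdot)$ refer to constants depending only on $d$. An {\it operation} is a field operation in $\C$, a test for zero, a bit operation, or the listing, in an arbitrary order, of the roots of a monic polynomial of bounded degree. ``Efficiently'' means with $(n\chi)^{O(1)}$ operations, whatever these orders are. Closed sets are Zariski closed, and $G^0$ is the identity component of $G$. Standard facts on semisimple Lie algebras can be found in \cite{Hum}.

\section{The CP and tree decompositions of a coefficient tensor}

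Let $E=M_d(\C)$, with a fixed basis of Hermitian matrices having entries in $\Q(\sqrt{-1})$. Complex conjugation on $E$ and its tensor powers refers to coordinates in this basis. The bilinear form $(x,y)=\Tr(xy)$ extends to tensor powers and is positive definite on real tensors. We identify an $n$-qudit state $\rho$ with its real coefficient tensor in $E^{\otimes n}$.

Fix a rooted binary tree with leaves $1,\dots,n$. We identify a vertex $u$ with the set of leaves below it.

\begin{definition}
A tree decomposition of $\rho$ of bond dimension $\chi$ assigns at most $\chi$ real tensors $x_{u,r}\in E^{\otimes u}$ to each vertex $u$. At a leaf they are given explicitly. At a vertex $v$ with children $a,b$ they are given by real coefficients $\beta^v_{rst}$ through
\[
x_{v,r}=\sum_{s,t}\beta^v_{rst}\,x_{a,s}\otimes x_{b,t}.
\]
The root carries the single tensor $\rho$.
\end{definition}

This is the hierarchical Tucker format \cite{HK}, also called a tree tensor network. Every state has such a decomposition for some $\chi$. A CP decomposition
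\begin{equation}\label{cp}
\rho=\sum_{r=1}^R\mathbf a_r^{(1)}\circ\cdots\circ\mathbf a_r^{(n)}=[\![A_1,\dots,A_n]\!]
\end{equation}
gives one with $\chi=R$ on any tree, by taking $x_{u,r}=\bigotimes_{i\in u}\mathbf a_r^{(i)}$. Matrix product operators correspond to the tree whose inner vertices are the intervals $\{1,\dots,j\}$.

From now on $\rho$ and $\rho'$ are states given on the same tree with bond dimension at most $\chi$, where we may assume $\chi\ge d$. Primes denote objects attached to $\rho'$. Let $k\subset\R$ be the field generated by the input. A closed set or a polynomial is defined over $k$ exactly when it is stable under $\Aut(\C/k)$, a group that contains complex conjugation.

Let $K\cong\mathrm{PGL}_d(\C)$ be the automorphism group of the algebra $E$, and let $\fk=\Lie K$. The group $K$ preserves the bilinear form and is defined in $\End E$ by quadratic equations over $\Q$. Its real points are the conjugations by unitary matrices. Put
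\[
\Gamma=\{g\in K^n: g\rho=\rho'\}.
\]
Thus $\rho$ and $\rho'$ are LU equivalent when $\Gamma$ has a real point.

{\bf Matricization:} Let $L_u\subset E^{\otimes u}$ be the column space of the matricization of $\rho$ with row modes $u$. Then $\dim L_u\le\chi$. Put $V_v=E$ at a leaf and $V_v=L_a\otimes L_b$ at a vertex with children $a,b$, so that $L_v\subset V_v$. Put $W_v=V_v\otimes V_v$, and let $M_v=\sum_e e\otimes e\in W_v$, the sum running over an orthonormal basis of $L_v$. We have $\dim W_v\le\chi^4$. Since $K$ preserves the form,
\begin{equation}\label{proj}
gL_v=L_v'\quad\Longleftrightarrow\quad gM_v=M_v'\qquad(g\in K^n).
\end{equation}
Every $g\in\Gamma$ maps each $L_u$ to $L_u'$. At the root $L_u=\C\rho$, so the converse also holds, because $g$ preserves the trace.

\begin{lemma}\label{contract}
The following can be computed efficiently:
\begin{enumerate}
\item[(i)] bases over $k$ of all $L_v$, their coordinates in $V_v$, and the tensors $M_v$;
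\item[(ii)] the value of a given product covector on $gw$, for given $g\in K^n$ and $w\in W_v$;
\item[(iii)] given a basis of $E^*$ at each site, a set of products of these covectors that restricts to a basis of $W_v^*$;
\item[(iv)] the matrix on $V_v$ of an element of $\fk^n$ that preserves $L_u$ for all $u\subsetneq v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gram matrices of the $x_{u,r}$ are computed from the leaves to the root. So are the values of a product covector on the $gx_{u,r}$. Write $\rho=\sum_r x_{u,r}\otimes\hat x_{u,r}$. The Gram matrices of the $\hat x_{u,r}$ are computed from the root to the leaves. By positive definiteness, $L_u$ is the column space of $\sum_{r,s}(\hat x_{u,r},\hat x_{u,s})\,x_{u,r}\otimes x_{u,s}$. Linear algebra with these matrices gives (i), and (ii) follows.

If product covectors give bases of $L_a^*$ and $L_b^*$, then their products give a basis of $V_v^*$, and a subset of the products gives a basis of $L_v^*$. This proves (iii). For (iv), use the Leibniz rule on $L_a\otimes L_b$ and induction.
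\end{proof}

{\bf Cosets:} For a set $A$ of sites we write $K^A$ for the corresponding product, and $g_A=\pr_Ag$. A coset always means a nonempty coset of a closed subgroup. The next lemma is classical.

\begin{lemma}\label{real}
The real points of a coset $X\subset K^A$ defined over $\R$ are Zariski dense in $X$. In particular, $\rho$ and $\rho'$ are LU equivalent if and only if $\Gamma\ne\emptyset$.
\end{lemma}

\begin{proof}
Write $X=xP$ with $x\in X$ arbitrary. In a real orthonormal basis $x^\dagger=\bar x^{-1}$, so the positive definite matrix $p=x^\dagger x$ belongs to $P$. A polynomial vanishing on all integer powers of $p$ vanishes on all complex powers, by the independence of exponentials. Hence $p^t\in P$ for $t\in\C$. The element $u=xp^{-1/2}\in X$ is unitary and orthogonal, so it is real. The same holds for $up^{t}$ with $t$ purely imaginary, and the closure of this family contains $x$.
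\end{proof}

Consequently a closed subgroup $P$ defined over $\R$ is the complexification of a compact group. Its {\it semisimple part} is $[\Lie P,\Lie P]$, and the centre of $\Lie P$ is the Lie algebra of a torus.

Let $\delta\ge2$ and $X\subset K^A$ with $|A|\le2$. Let $I(X)$ be the space of polynomials of degree at most $\delta$ in the matrix entries that vanish on $X$. Let $\hull X\subset K^A$ be the zero set of $I(X)$. Translations are linear substitutions, so $\hull(gXh)=g(\hull X)h$.

\begin{lemma}\label{hull}
There is a bounded $\delta$ with the following property. If $|A|\le2$ and $P\le K^A$ is closed and defined over $\R$, then $\hull P$ is a closed subgroup with the same semisimple part as $P$.
\end{lemma}

\begin{proof}
If $g\in\hull P$, $f\in I(P)$ and $p\in P$, then $f(p\,\cdot)\in I(P)$, so $f(pg)=0$. Hence right translation by $g$ preserves $I(P)$. Conversely, if it does, then evaluation at $1$ shows that $g\in\hull P$. Thus $\hull P$ is the stabilizer of $I(P)$, and so is a group.

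View $P$ in $\mathrm{GL}_m$ with $m\le2d^2$. Let $\fs$ be its semisimple part, $S$ the corresponding connected subgroup, and $C$ the centralizer of $S$ in $P$. The quotient $P/SC$ embeds in $\mathrm{Out}(\fs)$, so it has bounded order. The group $C^0$ is a torus, and some finite subgroup $C_1$ meets every component of $C$ \cite[Lemme 5.11]{BS}. Since $C_1$ permutes the weight spaces of $C^0$, a subgroup of index at most $m!$ centralizes $C^0$. By Jordan's theorem, this subgroup has an abelian subgroup $C_2$ of bounded index. So $C^0C_2$ is diagonalizable, commutes with $S$, and has bounded index in $C$.

Let $Z$ be the torus of all invertible matrices that are scalar on each weight space of $C^0C_2$. It commutes with $S$, and $P$ is covered by a bounded number of cosets of $SZ$. Up to conjugacy in $\mathrm{GL}_m$ there are finitely many such groups $SZ$, since each is determined by a semisimple Lie algebra of bounded dimension and a list of modules of total dimension $m$. Therefore the union of these cosets is defined in $\mathrm{GL}_m$ by equations of bounded degree. For $\delta$ at least this bound, the union contains $\hull P$. Then $S\subset(\hull P)^0\subset SZ$, which proves the claim.
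\end{proof}

We fix this $\delta$. A coset $X=\hull X$ will be stored as a basis of $I(X)$, a space of bounded dimension. The groups $X^{-1}X$ and $XX^{-1}$ are the stabilizers of $I(X)$ under right and left translation. Their Lie algebras are therefore found by linear algebra.

We also use quantifier elimination over algebraically closed fields \cite{Hei,FGM}. Given a first-order formula in a bounded number of variables, involving $s$ polynomials of degree at most $e$, it produces an equivalent quantifier-free formula with $(se)^{O(1)}$ field operations, zero tests and bit operations. If $X$ is defined by such a formula, this decides whether $X$ is empty and computes $I(X)$. Indeed, each entry of the reduced echelon basis of $I(X)$ is the unique solution of such a formula with one free variable. After elimination it is found by computing greatest common divisors.

\section{LU equivalence under finite extensions of tori}

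In this section $Y=\prod_iY_i$, where each $Y_i=G_ix_i\subset K$ is a coset defined over $k$ by equations of degree at most $\delta$, and $Z_i=G_i^0$ is a torus. Put
\[
G=\prod_iG_i,\qquad Z=\prod_iZ_i,\qquad F=G/Z=\prod_iF_i,\quad F_i=G_i/Z_i.
\]
By B\'ezout's inequality, $|F_i|$ and the degree of $Z_i$ are bounded. Fix a bounded $c\ge2$ that is at least every $|F_i|$ and at least the degree of every polynomial whose roots we list. Put $k_0=k$, and let $k_{j+1}$ be generated over $k_j$ by the roots of all polynomials of degree at most $c$.

At each site we compute a basis of $E$ diagonalizing $Z_i$, binomial equations for $Z_i$, a point in each component of $Y_i$ and of $G_i$, and the multiplication table of $F_i$. This takes a bounded number of operations per site. To see this, first diagonalize $\Lie Z_i$. A diagonal torus of bounded degree is defined by binomials of bounded degree, by the independence of characters. So $Z_i$ is one of finitely many tori and is recognized from its Lie algebra. Points in the components are then found one at a time by elimination. All these data lie in $k_{j_0}$ for a bounded $j_0$.

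Let $\pi:G\to F$ be the quotient map, extended to $Y$ by $\pi(gx)=\pi(g)$, where $x=(x_i)$. Let $g_q$ be the product of the chosen points in the component $q\in F$ of $Y$. The group $F$ is a permutation group on at most $cn$ points, and its exponent divides $c!$. We use the polynomial-time algorithms of Schreier and Sims \cite{Ser}. They reduce generating sets, compute the subgroup trivial on given factors $F_i$, and compute a subgroup of polynomial index from a membership test.

{\bf Binomial systems:} Consider equations $z^{\lambda_s}=a_s$ for an invertible diagonal matrix $z$, with integer vectors $\lambda_s$ and $a_s\ne0$. They are solvable if and only if $\prod_sa_s^{m_s}=1$ for all $(m_s)$ in a basis of the integer relations $\sum_sm_s\lambda_s=0$. Such a basis is found in polynomial time \cite{KaB}, and the products are evaluated by repeated squaring. In the same way we can test whether $\mu$ lies in the lattice $\Lambda$ spanned by the $\lambda_s$, and if so compute the value of $z^\mu$, which is constant on the solution set.

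\begin{definition}
Let $C=Hg\subset Y$, with $H\le G$ closed. We say that $C$ is known if we have generators of $\pi(H)$, an element of $\pi(C)$, and an efficient procedure that writes, for $q\in\pi(C)$, a binomial system defining the fibre $\{z\in Z:zg_q\in C\}$.
\end{definition}

Each fibre is a coset of $D=H\cap Z$. So the lattice $\Lambda$ of its system consists of all characters trivial on $D$.

Let $\cU$ be a set of vertices closed under passing to descendants. Put
\[
C(\cU)=\{g\in Y:gL_u=L_u'\ \ (u\in\cU)\},\qquad H(\cU)=\{h\in G:hL_u'=L_u'\ \ (u\in\cU)\}.
\]
Then $C=C(\cU)$ is empty or a right coset of $H=H(\cU)$. Both are defined over $k$. The set $H$ is the special case of $C$ in which $Y=G$ and $\rho=\rho'$.

Suppose $C$ is known, and let $v$ be a vertex whose proper descendants lie in $\cU$. Write $W,W',M,M'$ for $W_v,W_v',M_v,M_v'$. Every element of $C$ maps $W$ onto $W'$. By Lemma \ref{contract} we can choose coordinates $y_j$ on $W'$ that are restrictions of product eigen-covectors of $Z$. Then
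\begin{equation}\label{act}
y_j(zg_qw)=z^{\mu_j}\,y_j(g_qw)\qquad(w\in W),
\end{equation}
with explicit integer vectors $\mu_j$ and computable values $y_j(g_qw)$. The weight spaces of $D$ in $W'$ correspond to the classes of the $\mu_j$ modulo $\Lambda$. On a fibre, the ratio of two monomials $z^{\mu_j}$ from the same class is a computable constant. This has two consequences.
\begin{enumerate}
\item[(a)] If $g\in C$ maps a subspace $U\subset W$ into a weight space of $D$, then $g|_U$ is determined up to a scalar by $\pi(g)$, and it can be computed efficiently up to that scalar.
\item[(b)] If $\omega\in W'$ is a weight vector of $D$, then on each fibre of $C$ the condition $(\omega,gM-M')=0$ has the form $az^\mu=b$ with computable $a,b,\mu$. So it is vacuous, impossible or binomial.
\end{enumerate}

\begin{lemma}\label{lines}
Suppose $H=H(\cU)$ is known, with fibre equations over $k_{j_0}$, and let $m=\dim W'$. We can efficiently compute a set $\Omega$ of $m^{O(1)}$ lines spanning $W'$, such that $H$ permutes $\Omega$ and $D$ preserves each line. The set $\Omega$ is stable under $\Aut(\C/k)$, and all numbers in the computation lie in $k_{O(\log\chi)}$.
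\end{lemma}

\begin{proof}
We build a forest of subspaces whose roots are the weight spaces of $D$. Let $U$ be a node and $H_U$ its stabilizer in $H$. If $H_U$ acts on $U$ by scalars, then $U$ is a leaf. Otherwise put
\[
H_U^{(j)}=\{h\in H_U:h_1\in Z_1,\dots,h_j\in Z_j\}.
\]
The group $H_U^{(n)}=D$ acts on $U$ by scalars. Let $J=H_U^{(j)}$ for the largest $j$ such that this group does not act by scalars. The image of $J$ in $\mathrm{PGL}(U)$ is a quotient of a subgroup of $F_{j+1}$, so it has at most $c$ elements. Hence $J$ spans a semisimple algebra $\mathcal B\subset\End U$ with $2\le\dim\mathcal B\le c$.

If $\mathcal B$ is not simple, the children of $U$ are its isotypic components. If $\mathcal B\cong M_s(\C)$, the children are all eigenspaces of all non-scalar elements of $J$ on $U$. In this second case there are at most $c^2$ children. Each has dimension at most $(1-1/s)\dim U\le(1-1/c)\dim U$. In both cases the children span $U$.

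Choose $\kappa\ge1$ with $c^2(1-1/c)^\kappa\le1$. By induction on the dimension, there are at most $(\dim U)^\kappa$ leaves below $U$. So the forest has at most $m^{\kappa+1}$ nodes. The construction involves no choices. Hence the set of nodes and the set of leaves are stable under $H$ and under $\Aut(\C/k)$. In particular, each $H_U$ has index at most $m^{\kappa+1}$ in $H$. By (a), applied to $H$, we can compute the orbit of $U$, the groups $\pi(H_U^{(j)})$ and their projective actions on $U$. The children are found from roots of minimal polynomials of elements of $\mathcal B$, which have degree at most $c$.

Fix a basis of $W'$ over $k$. Let $\Omega_0$ be the set of lines spanned by the vectors of the reduced echelon bases of the leaves, and put $\Omega=H\Omega_0$. A line in a leaf $U$ is preserved by $H_U$, so $|\Omega|\le m^{2\kappa+1}$. Both $\Omega_0$ and $H$ are stable under $\Aut(\C/k)$, and therefore so is $\Omega$.

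Finally, suppose $U$ is defined over $k_l$ with $l\ge j_0$. Then $\mathcal B$ is defined over $k_l$, and the children are defined over $k_{l+1}$. A child of dimension greater than $(1-1/c)\dim U\ge\frac12\dim U$ is the unique isotypic component of its dimension, so it is defined over $k_l$. The index $l$ therefore increases only $O(\log m)$ times along any branch.
\end{proof}

\begin{theorem}\label{toral}
For every $\cU$ closed under descendants, we can efficiently decide whether $C(\cU)$ is empty and, if it is not, make it known with fibre equations over $k_{j_0}$. All numbers in the computation lie in $k_{O(\log\chi)}$.
\end{theorem}

\begin{proof}
We add the vertices one at a time, children before parents, and treat $H(\cU)$ along with $C(\cU)$. Suppose $C=Hg$ and $H$ are known and $v$ is the next vertex. By \eqref{proj} we need the set $\{g\in C:gM=M'\}$. Its fibres are obtained by adding the equations $z^{\mu_j}y_j(g_qM)=y_j(M')$, which have coefficients in $k_{j_0}$. It remains to find its image in $F$.

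Take $\Omega$ from Lemma \ref{lines}. For a coset $C_1=H_1g_1\subset C$ and a subset $\Delta\subset\Omega$ stable under $H_1$, put
\[
C_1[\Delta]=\{g\in C_1:(\omega,gM-M')=0\text{ for all }\omega\in\Delta\}.
\]
This is empty or a right coset of the stabilizer in $H_1$ of the class of $M'$ in $W'/\Delta^\perp$. We want $C[\Omega]$, and we compute it recursively. Every coset that occurs is obtained from $C$ by restricting $\pi(g)$ and imposing the conditions for some lines of $\Omega$. By (b), its fibres are given by binomial systems with polynomially many equations. So only the images in $F$ have to be computed. Put $J=\pi(H_1)$.

{\it Case 1: $J$ is not transitive on $\Delta$.} Treat the orbits one after another, using $C_1[\Delta_1\cup\Delta_2]=C_1[\Delta_1][\Delta_2]$.

{\it Case 2: $J$ is transitive and $|\Delta|>1$.} Let $J^{(j)}$ be the normal subgroup of $J$ trivial on the first $j$ factors. Take the first $j$ for which $J^{(j)}$ is not transitive. Its orbits have equal size and are permuted by $J$. They are permuted transitively by $J^{(j-1)}/J^{(j)}$, which embeds in $F_j$, so their number is between $2$ and $c$. The subgroup of $H_1$ preserving each orbit has index at most $c!$. Split $C_1$ into cosets of this subgroup, and in each coset treat the orbits one after another. The union of the results is empty or a coset. Generators for its group in $F$ are given by the generators of the pieces and the quotients of their representatives.

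{\it Case 3: $\Delta$ is a single line $\C\omega$.} The group $H_1$ acts on $W'/\omega^\perp$ by a character $\theta$. The stabilizer of the class of $M'$ is $H_1$ or $\ker\theta$. We have
\[
J/\pi(\ker\theta)\cong\theta(H_1)/\theta(H_1\cap Z).
\]
This is a finite subgroup of $\C^*/\theta(H_1\cap Z)$, which is trivial or isomorphic to $\C^*$. It is therefore cyclic, and its order divides $c!$. So $\pi(C_1[\Delta])$ is empty or a coset of a subgroup of index at most $c!$ in $J$. Membership in it is the solvability of a binomial system. To find an element, or to show that there is none, apply to $\pi(g_1)$ all words of length less than $c!$ in the generators of $J$. Once an element is found we have a membership test for the subgroup, and hence its generators.

Case 1 partitions $\Delta$. Case 2 makes at most $c\cdot c!$ calls on sets of size at most $|\Delta|/2$. The total number of calls is thus $|\Omega|^{O(1)}$. Only the image in $F$ and the equations over $k_{j_0}$ are passed on to the next vertex, which gives the last assertion.
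\end{proof}

\section{LU equivalence of arbitrary multi-qudit states}

A {\it system of constraints} is a family of cosets $X_A=\hull X_A\subset K^A$ defined over $k$, indexed by the sets $A$ of one or two sites, such that $\pr_A\Gamma\subset X_A$. For example, $X_A=K^A$ is such a system. For $1\le|B|\le3$ put
\[
Q_B=\{g\in K^B:g_A\in X_A\text{ for all }A\subset B,\ 1\le|A|\le2\}.
\]
The system is {\it consistent} if $X_A=\hull(\pr_AQ_B)$ whenever $A\subset B$.

To make a system consistent, repeatedly replace $X_A$ by $\hull(\pr_AQ_B)$. This is a subset of $X_A$ containing $\pr_A\Gamma$. It is computed by elimination, and it is empty or a coset defined over $k$. Each change enlarges some $I(X_A)$. After $O(n^2)$ changes the system is consistent, or else an empty set has shown that $\Gamma=\emptyset$.

Put $P_A=X_A^{-1}X_A$ and $P=\{g\in K^n:g_A\in P_A\text{ for all }A\}$. Define $P_A'=X_AX_A^{-1}$ and $P'$ in the same way. Let $\fs,\fs'$ be the semisimple parts of $P,P'$, and let $S\le P$ be the connected subgroup with Lie algebra $\fs$. These Lie algebras are computed by linear algebra over $k$. Every $g\in\Gamma$ satisfies $gPg^{-1}=P'$, and hence $\Ad(g)\fs=\fs'$.

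\begin{lemma}\label{cons}
If the system is consistent, then $\pr_i\fs$ is the semisimple part of $P_i$, and $\pr_i\fs'$ is that of $P_i'$.
\end{lemma}

\begin{proof}
Let $\fs_B$ be the semisimple part of $Q_B^{-1}Q_B$. By consistency and Lemma \ref{hull}, for $A\subset B$ with $|A|\le2$ the semisimple part of $P_A$ is $\fs_A=\pr_A\fs_B$. Clearly $\pr_i\fs\subset\fs_i$.

Let $\fa$ be a simple ideal of $\fs_i$. For each $B\ni i$, exactly one simple ideal of $\fs_B$ projects onto $\fa$. Let $\sigma_B$ be the inverse of this projection. By uniqueness, $\pr_A\sigma_B=\sigma_A$ for $i\in A\subset B$. Define a homomorphism $\sigma:\fa\to\fk^n$ by $\sigma(x)_j=\sigma_{\{i,j\}}(x)_j$. For every $A$ with $|A|\le2$,
\[
\sigma(x)_A=\pr_A\sigma_{A\cup\{i\}}(x)\in\fs_A.
\]
So $\sigma(\fa)\subset\Lie P$. Since $\fa$ is perfect, $\sigma(\fa)\subset\fs$, and it projects onto $\fa$. The proof for $\fs'$ is the same.
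\end{proof}

Assume from now on that the system is consistent. Choose Cartan subalgebras $\ft\subset\fs$ and $\ft'\subset\fs'$ defined over $k$. Since the real forms are compact, it suffices to enlarge an abelian subalgebra over $k$ until it equals its centralizer. By Lemma \ref{cons}, $\ft_i=\pr_i\ft$ and $\ft_i'=\pr_i\ft'$ are Cartan subalgebras of the semisimple parts of $P_i$ and $P_i'$. Put
\begin{equation}\label{Y}
Y_i=\{g\in X_i:\Ad(g)\ft_i=\ft_i'\}.
\end{equation}
This set is nonempty, because Cartan subalgebras are conjugate. It is a coset of the normalizer of $\ft_i'$ in $P_i'$, whose identity component is a torus. Hence Sect.~3 applies to $Y=\prod_iY_i$. It applies equally to the pair $(\rho,\rho)$ and the group $Y^{-1}Y$.

Suppose $\fs$ preserves $L_u$ for all $u\in\cU$, and let $g\in\Gamma$. Choose $s\in S$ carrying $\Ad(g^{-1})\ft'$ to $\ft$. Then
\begin{equation}\label{gauge}
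g=g_0s,\qquad g_0\in C(\cU),\qquad\Ad(g_0)\fs=\fs',\qquad\Ad(g_0)\ft=\ft'.
\end{equation}
If $\fs$ preserves every $L_u$, then \eqref{gauge} and Theorem \ref{toral} settle the problem. If it does not, we shall find a new constraint on at most two sites. The first step is a lemma on irreducible modules.

Fix a model over $\Q$, with Chevalley generators, for each complex simple Lie algebra of dimension at most $d^2$. An irreducible module of a sum of these models has a {\it standard basis}. To obtain it, start from a highest weight vector, apply the lowering generators in a fixed breadth-first order, and keep each vector that is independent of the earlier ones. The matrices of the generators in this basis are rational and depend only on the highest weight. So does the matrix of the contravariant form, normalized at the highest weight vector, and this form is positive definite. Its Hermitian extension is invariant under the standard compact real form.

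\begin{lemma}\label{halve}
Let $\fa=\fa_1\oplus\cdots\oplus\fa_r$, $r\ge1$, be a sum of such models. Let $N$ be an irreducible module of dimension $m$, in its standard basis, on which every $\fa_j$ acts nontrivially. There is a procedure, using $m^{O(1)}$ operations and no roots, that assigns to each $\Phi\in\End N$ a list of polynomials on a sum of at most two of the $\fa_j$. It has the following properties.
\begin{enumerate}
\item[(i)] It commutes with the inner automorphisms of $\fa$ and with the automorphisms of $\C$.
\item[(ii)] If $\Phi$ is positive semidefinite of rank one, for an inner product invariant under some compact real form of $\fa$, then some polynomial in the list is not $\fa$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r\le2$, output the polynomials $x\mapsto\Tr(\Phi x^s)$ for $0\le s\le(\dim N)^2$, where $x\in\fa$ acts on $N$.

If $r\ge3$, write $N=\bigotimes_jN_j$. Keep the $\lfloor r/2\rfloor+1$ factors of largest dimension, breaking ties by index. Let $\widetilde N$ be their tensor product, and let $\Psi\in\End\widetilde N$ be the partial trace of $\Phi$ over the other factors. Decompose $\End\widetilde N$ into irreducible submodules over $\Q$, orthogonal for the Hilbert--Schmidt product. This is done, independently of $\Phi$, by orthogonalizing highest weight vectors. Take the first nontrivial summand $N^+$ on which $\Psi$ has a nonzero component $\psi$. If there is none, output the empty list. Otherwise define $\Phi^+\in\End N^+$ by
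\[
\Phi^+(y)=\Tr(\Psi y)\,\psi.
\]
Discard the $\fa_j$ that act trivially on $N^+$, and repeat with $(N^+,\Phi^+)$.

All the maps used are equivariant and defined over $\Q$, and the choices of summands are invariant. This gives (i).

For (ii), compact real forms are conjugate under inner automorphisms, so by (i) we may use the standard one. If $r\ge3$, then $\Psi$ is nonzero and positive semidefinite. Its rank is at most the product of the dimensions of the discarded factors. This product is smaller than $\dim\widetilde N$, since fewer and no larger factors are discarded than kept. So $\Psi$ is not scalar, and by Schur's lemma $N^+$ exists. As $\Psi$ is Hermitian, $\Phi^+=|\psi\rangle\langle\psi|$ is again positive semidefinite of rank one.

At the last stage, the powers $x^s$ with $s\le e$ span the part of degree at most $e$ of the enveloping algebra. The image of this part in $\End N$ grows strictly with $e$ until it is everything. If all the output polynomials were invariant, then $\Phi$ would commute with $\fa$ and be scalar. This is impossible, since $\Phi$ has rank one and $\dim N\ge2$.

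It remains to bound the dimensions. Let $a_j$ be one plus the largest value of a coroot on a weight of $N_j$. The theory of $\mathfrak{sl}_2$ and Weyl's dimension formula give
\[
a_j\le\dim N_j\le a_j^{d^2}.
\]
Each step at most doubles $a_j$. After $t$ steps the number of factors is $r_t\le2+r/2^t$, and $t\le r$, so $tr_t\le3r$. Since $2^r\le m$, the module after $t$ steps has dimension at most
\[
(2^{tr_t}m)^{d^2}\le m^{4d^2}.
\]
The output polynomials have boundedly many variables and degree $m^{O(1)}$. The bound on the cost follows.
\end{proof}

\begin{lemma}\label{cov}
Let $v$ be a vertex and $\cU$ its set of proper descendants. Suppose that $\fs$ preserves $L_u$ and $\fs'$ preserves $L_u'$ for all $u\in\cU$, that $C(\cU)\ne\emptyset$, and that $\fs$ does not preserve $L_v$. Then we can efficiently compute polynomials $f_A,f_A'$ over $k$ on $\C\times\fk^A$, for $1\le|A|\le2$, such that:
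\begin{enumerate}
\item[(i)] $f_A'(t,\Ad(g_A)x)=f_A(t,x)$ for all $g\in\Gamma$ and all $A$;
\item[(ii)] some $f_A$ is not invariant under $S$.
\end{enumerate}
All numbers in the computation lie in $k_{O(\log\chi)}$.
\end{lemma}

\begin{proof}
Write $C=C(\cU)$, and let $W,W',M,M'$ be as in Sect.~3. The algebras $\fs$ and $\fs'$ act on $W$ and $W'$, and $M$ is not $\fs$-invariant.

The simple ideals of $\fs$ that project nontrivially to a site $i$ span an ideal of bounded dimension, defined over $k$. So the simple ideals, their root spaces and their Chevalley generators are computed with a bounded number of operations on each such ideal, inside $k_{O(1)}$. Coroots have integer eigenvalues on $W$, of absolute value at most $\dim W$. Hence weight spaces and isotypic components are then found by linear algebra.

{\it Step 1: a family of irreducible submodules.} Apply Theorem \ref{toral} and Lemma \ref{lines} to $(\rho,\rho)$ and $Y^{-1}Y$. We obtain a set $\Omega$ of lines spanning $W$ and permuted by $C^{-1}C$. The set $\Omega'=g_0\Omega$ does not depend on $g_0\in C$, and it is computed by (a). Both sets are stable under $\Aut(\C/k)$, since $\Omega$ and $C$ are.

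For each isotypic component of $W$ and each of its extremal $\ft$-weights $\lambda$, project $W$ onto that component and then onto its weight space for $\lambda$. There are at most $\dim W$ such projections. A nonzero vector in the image of one of them is a highest weight vector for some choice of positive roots. It therefore generates an irreducible submodule. Let $\cN$ be the set of submodules obtained in this way from the lines of $\Omega$. It has polynomial size, spans $W$, and is stable under $\Aut(\C/k)$. Define $\cN'$ in the same way from $\fs',\ft',\Omega'$.

Let $g=g_0s\in\Gamma$ as in \eqref{gauge}. Then $g_0\cN=\cN'$, and $s$ preserves each member of $\cN$. Hence $g\cN=\cN'$.

{\it Step 2: operators of rank one.} Consider all pairs $N,N^\sharp\in\cN$ such that $N$ is nontrivial and the bilinear form is nondegenerate on $N\times N^\sharp$. Let $w\in N$ be the vector with $(w,y)=(M,y)$ for all $y\in N^\sharp$. Define $\Phi\in\End N$ by $\Phi(y)=(M,y)w$.

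As $M$ is not invariant and $\cN$ spans $W$, the functional $(M,\cdot)$ is nonzero on some nontrivial $N\in\cN$. The conjugate $\overline N$ also belongs to $\cN$. For $N^\sharp=\overline N$, the vector $w$ is the orthogonal projection of the real vector $M$ onto $N$, for the inner product $(\bar y,y')$. So $\Phi=|w\rangle\langle w|\ne0$. This inner product is invariant under the compact real form of $\fs$.

{\it Step 3: polynomials on two sites.} Call the least site to which a simple ideal of $\fs$ projects nontrivially its {\it first site}. At most $d^2$ simple ideals have the same first site. Given a pair as in Step 2, let $r\le\log_2\dim W$ be the number of simple ideals acting nontrivially on $N$. Order them by first site, breaking ties in all possible ways, and identify each with its model in all possible ways. Up to inner automorphisms there are $2^{O(r)}$ such choices, which is a polynomial number.

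For one representative of each choice, apply Lemma \ref{halve} to $\Phi$ and transport the output back to $\fs$. By part (i) of that lemma, the result does not depend on the representative. Each output is a polynomial on a sum $\mathfrak b$ of at most two simple ideals of $\fs$. Let $A$ be the set of their first sites. Compose the polynomial with the map $\fk^A\to\mathfrak b$ given by orthogonal projection for the Killing form of $\fk^n$. This map is $S$-equivariant. It is surjective, because its adjoint $\pr_A|_{\mathfrak b}$ is injective. So a polynomial that is not invariant remains so after composition.

Let $\mathcal P_A$ be the set of all polynomials on $\fk^A$ obtained in this way, and put
\[
f_A(t,x)=\prod_{p\in\mathcal P_A}(t-p(x)).
\]
Define $\mathcal P_A'$ and $f_A'$ likewise. These polynomials have boundedly many variables and polynomial degree, so they can be expanded efficiently.

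All choices have been taken, so $\mathcal P_A$ and $\mathcal P_A'$ are stable under $\Aut(\C/k)$. Thus $f_A$ and $f_A'$ are defined over $k$. An element $g\in\Gamma$ maps $\fs,\cN,M$ to $\fs',\cN',M'$. It also preserves the bilinear forms and the first sites. So it maps $\mathcal P_A$ to $\mathcal P_A'$, which is (i). If $S$ fixes $f_A$, then it permutes the finite set $\mathcal P_A$, and by connectedness it fixes every member. By Step 2 and Lemma \ref{halve}(ii), this fails for some $A$.
\end{proof}

\begin{theorem}\label{main}
Let $\rho$ and $\rho'$ be arbitrary $n$-qudit states, given on the same tree with bond dimension at most $\chi$. Their LU equivalence can be decided with $(n\chi)^{O(1)}$ operations, and all numbers in the computation lie in $k_{O(\log\chi)}$. If the states are equivalent, the algorithm returns $g\in K^n$, local tori $Z_i$, and a solvable binomial system in $z\in\prod_iZ_i$ whose solutions satisfy $zg\rho=\rho'$.
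\end{theorem}

\begin{proof}
Start from $X_A=K^A$ and repeat the following steps.
\begin{enumerate}
\item Make the system consistent, and reject if an empty set appears. Compute $\fs,\fs',\ft,\ft'$ and the cosets \eqref{Y}.
\item Going from the leaves to the root, look for the first vertex $v$ such that $\fs$ does not preserve $L_v$. Let $\cU$ be its set of proper descendants. If there is no such vertex, let $\cU$ be the set of all vertices.
\item Reject if $\fs'$ fails to preserve some $L_u'$ with $u\in\cU$. Otherwise compute $C(\cU)$ by Theorem \ref{toral}, and reject if it is empty.
\item If $\cU$ is the set of all vertices, accept and return a fibre of $C(\cU)$.
\item Otherwise apply Lemma \ref{cov}, and for every $A$ replace $X_A$ by
\[
\hull\{g\in X_A:f_A'(t,\Ad(g)x)=f_A(t,x)\text{ for all }t,x\}.
\]
Reject if one of these sets is empty.
\end{enumerate}

The sets in step 5 are computed by elimination. They are empty or cosets defined over $k$, and they contain $\pr_A\Gamma$ by Lemma \ref{cov}(i). So we keep a system of constraints, and rejections in steps 1 and 5 are correct. Rejections in step 3 are correct, because $g\in\Gamma$ would carry $\fs,L_u$ to $\fs',L_u'$ and would give an element of $C(\cU)$ by \eqref{gauge}. In step 4 we have $\emptyset\ne C(\cU)\subset\Gamma$, so the states are LU equivalent by Lemma \ref{real}.

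Suppose step 5 is completed, and take $A$ with $f_A$ not invariant under $S$. The semisimple part of $P_A$ contains $\pr_A\fs$, so it does not annihilate $f_A$. The stabilizer of $f_A$ in $P_A$ therefore has a strictly smaller semisimple part. By Lemma \ref{hull}, so does its hull. Hence $X_A$ becomes strictly smaller and $I(X_A)$ strictly larger. This can happen only $O(n^2)$ times.

Each round is efficient. Only the spaces $I(X_A)$, which are defined over $k$, are passed from one round to the next. This gives the assertion about fields.
\end{proof}

The proof of Lemma \ref{real} shows that the unitary factor in the polar decomposition of any solution $zg$ is a local unitary taking $\rho$ to $\rho'$.

\begin{corollary}\label{formats}
LU equivalence of $n$-qudit states can be decided with $(nR)^{O(1)}$ operations in each of the following cases:
\begin{enumerate}
\item[(i)] the coefficient tensors are given by CP decompositions \eqref{cp} with at most $R$ terms;
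\item[(ii)] the states are given as matrix product operators, or as pure matrix product states, of bond dimension at most $R$ and with open or periodic boundary.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) has $\chi=R$. In case (ii), opening a periodic boundary squares the bond dimension, and so does passing from $|\psi\rangle$ to $|\psi\rangle\langle\psi|$. Complex data are given by their real and imaginary parts, and separating these doubles the bond dimension.
\end{proof}

{\bf Example 1:} The Gram matrices of factor matrices, used in \cite[Theorem 2]{CJ}, do not suffice even on an open set of $3$-qubit states. Let $\rho$ be positive definite, with positive definite partial transpose $\rho'$ on the first qubit. Suppose that the $3\times3$ Pauli correlation matrix $\mathcal X_{12}$ of the first two qubits is invertible. Partial transposition multiplies every factor matrix of the first qubit by $\mathrm{diag}(1,-1,1)$, so all Gram matrices of $\rho$ and $\rho'$ agree. But $\det\mathcal X_{12}$ is an LU invariant and changes sign. The states are therefore inequivalent, and the Gram conditions must be supplemented by orientation data. In our test the orientation is part of the equations of $K\cong\mathrm{SO}_3(\C)$.

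\medskip
{\bf Example 2:} A local unitary relating two small inputs can be too long to write down. Take $n=2m\ge4$ qubits $a_1,b_1,\dots,a_m,b_m$, and let $|\zeta|=1$. With $\sigma_+=|0\rangle\langle1|$ and $\sigma_-=|1\rangle\langle0|$, put
\[
B_\zeta=\zeta\,\sigma_+^{a_1}\sigma_+^{b_1}+\sum_{j\le m}\sigma_+^{a_j}\sigma_-^{b_j}+\sum_{j<m}\sigma_+^{a_j}\sigma_+^{b_j}\sigma_-^{a_{j+1}},
\]
\[
\rho_\zeta=2^{-n}\Big(I+\frac1{4n}\Big(\sum_i\sigma_3^{i}+B_\zeta+B_\zeta^\dagger\Big)\Big).
\]
These states have CP rank $O(n)$. A local unitary taking $\rho_1$ to $\rho_\zeta$ must fix each $\sigma_3^i$, so it multiplies $\sigma_+^i$ by a phase $z_i$. The remaining conditions are
\[
z_{a_1}z_{b_1}=\zeta,\qquad z_{a_j}=z_{b_j},\qquad z_{a_{j+1}}=z_{a_j}z_{b_j}.
\]
They are solvable, and they force $z_{a_m}=\zeta^{2^{m-2}}$. For $\zeta=(3+4\sqrt{-1})/5$ this number has denominator $5^{2^{m-2}}$. So exact rational arithmetic with the local unitaries themselves would take exponential time.

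\section{Rational coefficients and LU equivalence}

The numbers in Theorem \ref{main} may have exponential length, and together they may generate a field of exponential degree. However, they lie in a tower of logarithmic height. This keeps their reductions modulo a prime inside a small finite field.

\begin{theorem}\label{bpp}
Suppose the tree decompositions of $\rho$ and $\rho'$ have rational entries of bit length at most $\ell$. Then LU equivalence can be decided by a randomized Turing machine in time $(n\chi\ell)^{O(1)}$, with error probability at most $1/3$. The same holds for the formats of Corollary \ref{formats}, with $R$ in place of $\chi$.
\end{theorem}

\begin{proof}
Here $k=\Q$. Let $t=(n\chi)^{O(1)}$ bound the number of operations in Theorem \ref{main}, and let all numbers lie in $k_j$ with $j=O(\log\chi)$. A run of the algorithm is determined by the orders in which roots are listed. So there are at most $(c!)^t$ runs, and all give the correct answer. Every number in a run has degree at most $(c!)^t$ over $\Q$.

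Let $h$ be the logarithmic Weil height \cite{BG}. The height of a sum, product or quotient is at most the sum of the heights plus $\log2$. The height of a root of a monic polynomial is at most the sum of the heights of its coefficients plus $\log2$. Hence every number in a run has height at most $\ell\,2^{O(t)}$.

Call a prime {\it bad} if it divides the leading or constant coefficient of the minimal polynomial over $\mathbb Z$ of a nonzero number $\alpha$ occurring in some run. These coefficients have absolute value at most $\exp(h(\alpha)\deg\alpha)$. So there are at most $\ell\,2^{O(t)}$ bad primes. By the prime number theorem, a random prime $p$ with a sufficiently large number $O(t+\log\ell)$ of bits is bad with probability less than $1/10$.

Suppose $p$ is not bad, and fix a place of $\overline\Q$ above $p$. Every nonzero number in every run is a unit at this place. The extension $k_{l+1}/k_l$ is Galois, and its group has exponent dividing $c!$. The Galois group of the residue extension is procyclic and is a quotient of the decomposition group. Its order therefore divides $c!$. Thus the residue field of $k_j$ is contained in $\mathbb F_{p^e}$, where $e=(c!)^j=\chi^{O(1)}$.

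Now execute the algorithm in $\mathbb F_{p^e}$. By induction on the number of steps, this execution is the reduction of a run in characteristic zero. Field operations and zero tests agree with that run, because its nonzero numbers are units. A polynomial whose roots are requested splits over $k_j$. So its reduction splits over $\mathbb F_{p^e}$, and any ordering of the reduced roots lifts to an ordering of the roots. The answer is therefore correct.

Choosing $p$, constructing $\mathbb F_{p^e}$ and finding roots in it take randomized polynomial time \cite{Rab}. We stop the computation when it exceeds a suitable polynomial time bound, which adds less than $1/10$ to the error probability.
\end{proof}

The local dimension has to be fixed unless graph isomorphism is in BPP, since for three parties of growing dimension the problem is at least as hard as graph isomorphism \cite{CGQTZ,LW}. The following elementary observation shows two further limits.

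\begin{proposition}\label{hard}
For multi-qubit states given by rational CP decompositions, computing the least squared Frobenius distance between two LU orbits is NP-hard. Deciding LU equivalence up to a permutation of the parties is at least as hard as graph isomorphism.
\end{proposition}

\begin{proof}
For a graph on $n$ vertices with $m\ge1$ edges, put
\[
\rho_\pm=2^{-n}\Big(I\pm\frac1m\sum_{ij}\sigma_3^i\sigma_3^j\Big),
\]
where the sum runs over the edges. These are states with $m+1$ product terms. For $U=\bigotimes_iU_i$, the numbers $c_i=\frac12\Tr(U_i\sigma_3U_i^\dagger\sigma_3)$ range independently over $[-1,1]$, and
\[
\|U\rho_+U^\dagger-\rho_-\|_{\mathrm F}^2=\frac{2^{1-n}}{m^2}\sum_{ij}(1+c_ic_j).
\]
The right side is affine in each $c_i$, so its minimum is attained with all $c_i=\pm1$. That minimum equals $2^{2-n}(m-\gamma)/m^2$, where $\gamma$ is the size of a maximum cut. This proves the first claim.

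The marginal of $\rho_+$ on $\{i,j\}$ is maximally mixed exactly when $ij$ is not an edge. So the states $\rho_+$ of two graphs are LU equivalent up to a permutation if and only if the graphs are isomorphic.
\end{proof}

\section{Conclusion}

We have given a necessary and sufficient test for LU equivalence of arbitrary multi-qudit states that works directly on a CP, matrix product or tree decomposition. For fixed local dimension its cost is polynomial in the number of parties and in the number of terms or the bond dimension. It requires no genericity of the states and no uniqueness of the decompositions. The exponent depends on $d$ through Lemma \ref{hull} and is not optimized, so the result is a complexity bound and does not yet give a practical method. It remains open whether the randomness in Theorem \ref{bpp} can be removed. It would also be of interest to treat SLOCC equivalence in the same formats, where the stabilizers need not be reductive.

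\end{document}
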